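\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large An exact expression for the mean black hole entropy\\ in the extremal limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}
\begin{abstract}
The mean entropy of a near-extremal black hole in a cavity is calculated as a
function of the temperature, the position of the wall and $\hbar$. The lowest
mass levels are assumed to have the random matrix statistics given by
Jackiw--Teitelboim gravity, and to carry the usual quasilocal energy. For all
three Dyson classes the entropy is obtained as a convergent series whose
coefficients are rational combinations of Tracy--Widom moments. The same series
is an expansion about extremality to all orders, uniform in the position of the
wall. It gives the low temperature law of the orthogonal and symplectic
classes, whose coefficients had been left open, and the higher terms of the
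unitary class in closed form. The boundary limit and the extremal limit are
found to commute. The Bekenstein--Hawking value appears when the classical
limit is taken first.
\end{abstract}
\vspace{2ex}
PACS number(s): 04.70.Dy, 04.60.Kz, 02.10.Yn
\vspace{4ex}

Whether an extremal black hole (EBH) has zero entropy [1,2] or the
Bekenstein--Hawking entropy [3,4] is an old dispute [5]. Su, Wang, Yu and Young
[6] obtained both answers for one black hole in a cavity, by exchanging the
boundary limit and the extremal limit. They speculated that an expression
containing both limiting parameters together with $\hbar$ would remove the
clash.

Part of this is now understood. The throat of a near-extremal hole is described
by Jackiw--Teitelboim (JT) gravity, which adds $\frac32\ln T$ to the entropy
[7,8]. At exponentially low temperature this result becomes negative [9]. One
must then use the random matrix description of the spectrum [10,11] and average
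the entropy itself [9,12]. Janssen and Mirbabayi [13] argued that the average
vanishes as $T^{\beta+1}$, where $\beta=1,2,4$ is the Dyson index. They found the
coefficient for $\beta=2$ from the gap distribution of Perret and Schehr [14],
and recent work uses the same term [15]. The coefficients for $\beta=1,4$, which
apply when time reversal is a symmetry, were left open in [13], as was the
corresponding gap problem in [16]. A wall has been included for $\beta=2$ through
approximations to the replica formula [17]. It is therefore of interest to find
the complete expression, for every class and every position of the wall.

We take the two-dimensional charged dilaton black hole of Refs.~[6,18], with
$\hbar=1$ and $D_0=e^{-2\phi_0}$,
\begin{equation}
ds^2=-g\,d\hat t^{\,2}+\frac{dr^2}{g},\qquad g=1-\frac{2m}{X}+\frac{q^2}{X^2},
\qquad e^{-2\phi}=D_0X,\qquad X=e^{\lambda r}.
\end{equation}
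Its horizon is at $X_+=m+\sqrt{m^2-q^2}$, its temperature is
$T_c=\lambda\sqrt{m^2-q^2}/(2\pi X_+)$, and its classical entropy $4\pi D_0X_+$
becomes $S_0=4\pi D_0q$ at extremality. We fix $q$, and from now on $X$ denotes
the position of the wall. The wall temperature is $T_w=T_c/\sqrt g$ and the
quasilocal energy is $E=2\lambda D_0X(1-\sqrt g)$. With $\eta=m-q$, define
\begin{equation}
\mu=2\lambda D_0\eta,\qquad W=\frac{\lambda D_0(X-q)^2}{X},\qquad
T=T_w\Big(1-\frac qX\Big).
\end{equation}
Here $\mu$ is the mass above extremality. Since $g=(1-q/X)^2(1-\mu/W)$, the hole
fits in the cavity when $\mu\le W$, and a state of mass $\mu'\le W$ has the
Boltzmann exponent
\begin{equation}\label{boltz}
\frac{E(\mu')-E(0)}{T_w}=\frac{2W}{T}\Big(1-\sqrt{1-\mu'/W}\Big).
\end{equation}
Moreover $T=T_c/\sqrt{1-\mu/W}$. Treating $\mu\le W/2$ and $\mu>W/2$ separately,
we find for every position of the wall
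\begin{equation}\label{sandwich}
\min(T_c,\mu)\le\min(T,W)\le\max(\sqrt2\,T_c,\,2\mu).
\end{equation}
In the quantum theory $\eta$ serves as a label for the temperature of the wall.
The two procedures of [6] are (A) $X\to X_+$ followed by $\eta\to0$, and (B)
$\eta\to0$ followed by $X\to q$.

Near extremality the classical entropy is $S_0+2\pi\sqrt{2C\mu}$ with
$C=2D_0q/\lambda$. The JT density of states is then
$Ce^{S_0}\sinh(2\pi\sqrt{2C\mu})/2\pi^2$. For $C\mu\ll1$ it equals
$\sqrt\mu/(\pi E_*^{3/2})$, where
\begin{equation}\label{estar}
E_*=2^{-1/3}C^{-1}e^{-2S_0/3}.
\end{equation}
This scale carries the dependence on $\hbar$. We make two physical assumptions.

(i) The masses above the ground state are $E_*s_j$, with $s_j=x_j-x_1$. Here
$x_1<x_2<\cdots$ is the universal spectrum at a square root edge of Dyson index
$\beta$, with asymptotic density $\sqrt x/\pi$. This is the low energy limit of the
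ensembles of [10,11]. The ground state is identified with the EBH.

(ii) The wall acts on each level through Eq.~(\ref{boltz}), and the levels which
do not fit in the cavity are absent. This is the usual finite cutoff
prescription [19]. It is not needed when the wall is at infinity.

Put $t=T/E_*$, $w=W/E_*$ and $\ell=\min(t,w)$. The entropy of one spectrum is
\begin{equation}\label{entropy}
S=\ln Z+\frac1Z\sum_jb_je^{-b_j},\qquad Z=\sum_je^{-b_j},\qquad
b_j=\frac{2w}{t}\Big(1-\sqrt{1-s_j/w}\Big),
\end{equation}
where the sums run over $s_j\le w$. Either $t$ or $w$ may be infinite. For
$\beta=4$ we omit the constant $\ln2$ due to Kramers pairs. Our task is to calculate
the ensemble mean $\langle S\rangle$, and no further approximation will be made.

Let $\beta$ be any positive integer, $\theta=\beta/2$, $\gamma=N^{1/3}$, and let
$\Delta$ denote the Vandermonde product. The spectrum in (i) is the $N\to\infty$
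limit of the Gaussian ensemble
\begin{equation}\label{gauss}
Z_N^{-1}\Delta(x)^\beta\prod_{j=1}^Ne^{-\beta V(x_j)},\qquad
V(x)=-\gamma x+\frac{x^2}{4\gamma},\qquad x_1<\cdots<x_N .
\end{equation}
We shall use three known facts about this limit.
\begin{itemize}
\item[(a)] For each $k$, $(x_1,\dots,x_k)$ converges in law, and the limit of
$-x_1$ has the Tracy--Widom distribution of index $\beta$ [20].
\item[(b)] In the limit, $\sum_je^{-ax_j}$ has finite moments of all orders for
every $a>0$ [21].
\item[(c)] In the limit, $x_j/j^{2/3}\to(3\pi/2)^{2/3}$ almost surely [22].
\end{itemize}
We write $\chi_p=\langle x_1^p\rangle$ for the limiting moments.

The plan is to derive the joint law of all the gaps from the law of $x_1$ alone.
We work at finite $N$, where every integrand below is a polynomial times a
Gaussian. Call the levels above the lowest $k$ levels $y_1<\cdots<y_M$, with
$M=N-k$. Replace the lowest $k$ levels by charges $e_l$ at points $z_l$, with
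total charge $\sum_le_l=k\beta$:
\begin{equation}
\Omega=Z_N^{-1}\Delta(y)^\beta\prod_je^{-\beta V(y_j)}
\prod_l\Big[e^{-e_lV(z_l)}\prod_j(y_j-z_l)^{e_l}\Big].
\end{equation}
Write $\partial_l=\partial/\partial z_l$ and $J_l=V'(z_l)+\sum_j(y_j-z_l)^{-1}$, so
that $\partial_l\Omega=-e_lJ_l\Omega$. Differentiation and partial fractions give
\begin{multline}
\frac1\Omega\sum_j\frac{\partial}{\partial y_j}\frac{\Omega}{y_j-z_1}
=-\theta J_1^2+(e_1-1+\theta)\,\partial_1J_1
+\sum_{l\ne1}e_l\frac{J_1-J_l}{z_1-z_l}\\
+\theta V'(z_1)^2-\frac{\beta N+\theta-1}{2\gamma}.
\end{multline}
The last line equals $-\theta U(z_1)$, where
\begin{equation}
U(z)=z-\frac{z^2}{4\gamma^2}+\frac{\theta-1}{2\theta\gamma}
\end{equation}
tends to $z$ as $N\to\infty$. If $e_1=1$ or $e_1=-\theta$, the first two terms
combine into a second derivative, and we get
\begin{equation}\label{master}
\Big[\frac{\theta}{e_1^2}\partial_1^2
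+\sum_{l\ne1}\frac{(e_l/e_1)\partial_1-\partial_l}{z_1-z_l}
+\theta U(z_1)\Big]\Omega
=-\sum_j\frac{\partial}{\partial y_j}\frac{\Omega}{y_j-z_1}.
\end{equation}
This is the standard identity behind the null vector equations of the Coulomb
gas [23]. We shall integrate it over the region $x<y_1<\cdots<y_M$. The faces
$y_j=y_{j+1}$ give nothing, because $\Delta(y)$ vanishes there. The face $y_1=x$
supplies the information we need.

Let $c_k(x)$ be the integral of $\Omega$ when the whole charge $\alpha=k\beta$ sits
at $x$. Then $c_1=f$ is the density of $x_1$, and $c_k$ is the amplitude for the
lowest $k$ levels to coincide at $x$. To relate $c_{k+1}$ to $c_k$, we put the
charge $-\theta$ at $z_1=x+\tau$ and the charge $\alpha+\theta$ at $z_2=x$, as in the
fusion method of [24]. With $u_j=1/(y_j-x)$,
\begin{equation}
\Omega=\Omega_0\,e^{\theta[V(x+\tau)-V(x)]}\prod_j(1-\tau u_j)^{-\theta}
=\sum_{r\ge0}\Omega_r\tau^r ,
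\end{equation}
and Eq.~(\ref{master}), multiplied by $\theta\tau^2$, becomes
\begin{equation}\label{fusion}
\big[\tau^2\partial_\tau^2-\alpha\tau\partial_\tau-\theta\tau\partial_x
+\theta^2\tau^2U(x+\tau)\big]\Omega
=-\theta\tau^2\sum_j\frac{\partial}{\partial y_j}\frac{u_j\Omega}{1-\tau u_j}.
\end{equation}
Let $\varphi_r(x)=\int\Omega_r\,dy$ for $0\le r\le\alpha$, and $\varphi_r=0$ for
$r<0$. We integrate the coefficient of $\tau^r$ in Eq.~(\ref{fusion}). As
$\Omega_0$ contains $(y_1-x)^\alpha$, only a term containing $u_1^\alpha$ survives on
the face $y_1=x$. Hence there is no boundary term for $r\le\alpha$.

For $r=\alpha+1$ the coefficient $r(r-1-\alpha)$ of $\Omega_r$ vanishes, and two
boundary terms appear. Let $(\theta)_\alpha=\theta(\theta+1)\cdots(\theta+\alpha-1)$.
The right side integrates to $\alpha(\theta)_\alpha c_{k+1}/\alpha!$, and on the left
$\int\partial_x\Omega_\alpha\,dy=\varphi_\alpha'+(\theta)_\alpha c_{k+1}/\alpha!$.
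Introducing
\[
B_r=-\theta\varphi_{r-1}'
+\theta^2\big(U\varphi_{r-2}+U'\varphi_{r-3}+\tfrac12U''\varphi_{r-4}\big),
\]
we obtain our first recursion,
\begin{equation}\label{rec1}
\varphi_0=c_k,\qquad
\varphi_r=\frac{B_r}{r(\alpha+1-r)}\quad(1\le r\le\alpha),\qquad
c_{k+1}=\frac{\alpha!}{(\theta)_{\alpha+1}}B_{\alpha+1}.
\end{equation}
Thus each $c_k$ is a linear differential operator acting on $f$. Its
coefficients are polynomials in $x$ which converge as $N\to\infty$.

We next separate the $k$ levels. Take $n=k\beta$ unit charges at $z_l=x-v_l$, and
put $\Psi(x,v)=\int\Omega\,dy$. This function is symmetric and entire in $v$, and
$\Psi(x,0)=c_k(x)$. Let $v(s)$ be the point at which each of the numbers $s_k-s_i$,
$i=1,\dots,k$, occurs $\beta$ times (recall that $s_1=0$). Taking $x=x_k$ in
Eq.~(\ref{gauss}), we see that the density of $(s_2,\dots,s_k)$ is
\begin{equation}\label{gapdens}
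\Delta(s)^\beta h_k(s),\qquad h_k(s)=\int\Psi(x,v(s))\,dx .
\end{equation}
For $v_1>0$, the right side of Eq.~(\ref{master}) integrates to $-1/v_1$ times the
$x$ derivative of $\Psi$ at fixed $z$. With $\partial_l$ now meaning
$\partial/\partial v_l$, this gives
\begin{equation}
\Big[\theta\partial_1^2+\sum_{l\ne1}\frac{\partial_1-\partial_l}{v_1-v_l}
+\frac1{v_1}\Big(\partial_x+\sum_l\partial_l\Big)+\theta U(x-v_1)\Big]\Psi=0 .
\end{equation}
We multiply by $v_1^2$ and add the corresponding equations for the other $v_l$.
Let $p_a=\sum_lv_l^a$ and $D_l=v_l\partial_l$, and let $\Psi_d$ be the part of $\Psi$
of degree $d$ in $v$. The result is our second recursion,
\begin{equation}\label{rec2}
A\Psi_d=-p_1\partial_x\Psi_{d-1}
-\theta\big(Up_2\Psi_{d-2}-U'p_3\Psi_{d-3}+\tfrac12U''p_4\Psi_{d-4}\big),
\qquad\Psi_0=c_k,
\end{equation}
where
\begin{equation}
A=\sum_l\big[\theta D_l^2+(1-\theta)D_l\big]
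+\sum_{l<l'}\frac{v_l+v_{l'}}{v_l-v_{l'}}(D_l-D_{l'})
\end{equation}
is the Sutherland operator. It is triangular on the monomial symmetric
polynomials [25]. For a partition $\kappa_1\ge\cdots\ge\kappa_n\ge0$ of $d$ its
diagonal entry is
\begin{equation}\label{diag}
\sum_l\big[\theta\kappa_l(\kappa_l-1)+\kappa_l\big]
+\sum_{l<l'}(\kappa_l-\kappa_{l'})\ \ge\ d .
\end{equation}
So $A$ is invertible for $d\ge1$, and Eq.~(\ref{rec2}) determines every $\Psi_d$.
Put $P_{d,i}(v)=\int x^i\Psi_d\,dx$. After integration by parts,
Eqs.~(\ref{rec1}) and (\ref{rec2}) express each $P_{d,i}$ through finitely many
moments of $x_1$.

To take $N\to\infty$ we need bounds which are uniform in $N$. The density
(\ref{gauss}) is log-concave, so its marginal $f$ is log-concave by Pr\'ekopa's
theorem [26]. By (a), some interval $[-R,R]$ has probability at least $2/3$ for
all $N$. Borell's inequality [26] then bounds the probability of $|x_1|>\rho R$ by
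$2^{-\rho/2}$ for $\rho\ge1$. Therefore $\langle e^{a|x_1|}\rangle$ is bounded in $N$
for small $a$, and the moments of $x_1$ converge to $\chi_p$. Equation
(\ref{rec1}) then gives $|P_{0,i}|\le K^{i+1}i!$, with $K$ independent of $N$.

We also need a lower bound on $A$. Let $P$ be symmetric and homogeneous of
degree $d$, and let $\|P\|$ be the maximum of $|P|$ on the torus $|v_l|=1$. At a
point where the maximum is reached, the numbers $D_lP/P$ are real and their sum
is $d$. The second derivative test gives ${\rm Re}(D^2P/P)\ge(DP/P)^2$ there, for
every real combination $D$ of the $D_l$. A pair term of $AP/P$ is purely
imaginary if $v_l\ne v_{l'}$. If $v_l=v_{l'}$, it equals $(D_l-D_{l'})^2P/P$, whose
real part is nonnegative. Consequently
\begin{equation}
\|AP\|\ge\Big[\frac{\theta d^2}{n}+(1-\theta)d\Big]\|P\| .
\end{equation}
Together with Eq.~(\ref{diag}) for small $d$, this shows that $A^{-1}$ has norm
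$O(d^{-2})$ in degree $d$.

Now define
\[
\nu_d=\sup_{i\ge0}\frac{d!\,\|P_{d,i}\|}{K^i\,(i+d)!},
\]
so that $\nu_0\le K$ and $\|P_{d,0}\|\le\nu_d$. Multiply Eq.~(\ref{rec2}) by $x^i$ and
integrate. Its first term gives $ip_1P_{d-1,i-1}$, which in the norm defining
$\nu_d$ is at most a constant times $\nu_{d-1}$. The other terms are bounded
multiples of $p_aP_{d-a,i+j}$, with $2\le a\le4$ and $0\le j\le4-a$. Each of these is
at most a constant times $d^j\nu_{d-a}$. The only term with $j=2$ has a
coefficient of order $\gamma^{-2}$. It follows that
\begin{equation}
\nu_d\le K'\big(d^{-1}+\gamma^{-2}\big)\max_{1\le a\le4}\nu_{d-a}.
\end{equation}
Given any $L>1$, the prefactor is below $L^{-4}$ when $d$ and $N$ are large. Hence
$\nu_d\le K_LL^{-d}$ for all $d$ and all large $N$. The series
$h_k=\sum_dP_{d,0}(v(s))$ therefore converges uniformly on bounded sets and
uniformly in large $N$, and we may take the limit term by term. By (a), the gaps
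of the limiting spectrum have the density (\ref{gapdens}), with
\begin{equation}\label{hk}
h_k(s)=\sum_{d\ge0}h_{k,d}(s),\qquad h_{k,d}(s)=P_{d,0}(v(s)).
\end{equation}
This series converges for all $s$. The homogeneous polynomials $h_{k,d}$ are
calculated from Eqs.~(\ref{rec1}) and (\ref{rec2}) with $U=x$, and their
coefficients are rational combinations of the $\chi_p$. From here on $N=\infty$.

We can now return to the entropy. Let $S_k$ be the entropy (\ref{entropy}) of
the lowest $k$ levels alone, and let $\sigma_k=S_k-S_{k-1}$. This is an
elementary function of $s_2,\dots,s_k$ which vanishes for $s_k>w$. Adding a
higher level increases $\ln Z$ by at most $e^{-b_k}$, and increases the mean of
$b$ by at most $b_ke^{-b_k}$. For $s_k\le w$ we have $b_k\ge s_k/t$, and so
$b_k\ge s_k/\ell-1$. Thus
\begin{equation}\label{sigma}
0\le\sigma_k\le(1+b_k)e^{-b_k}\le2e^{-s_k/2\ell}.
\end{equation}
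Put $Y(a)=\sum_je^{-as_j}=e^{ax_1}\sum_je^{-ax_j}$. For small $a$, the mean
$\langle Y(a)^2\rangle$ is finite by (b), the tail bound on $x_1$ and the Schwarz
inequality. It is then finite for all $a>0$, since $Y$ decreases with $a$. By
monotone convergence $\langle S\rangle=\sum_k\langle\sigma_k\rangle$, and by
Eq.~(\ref{sigma}) this sum is finite. For finite $w$ each $\sigma_k$ is bounded
and has bounded support, so Eq.~(\ref{hk}) may be integrated term by term. We
obtain, for all $0<t\le\infty$ and $0<w<\infty$, the convergent series
\begin{equation}\label{main}
\langle S\rangle=\sum_{k\ge2}\ \sum_{d\ge0}S_{k,d}(t,w),\qquad
S_{k,d}=\int\limits_{0<s_2<\cdots<s_k}\Delta(s)^\beta h_{k,d}(s)\,\sigma_k\,
ds_2\cdots ds_k ,
\end{equation}
in which the sum over $d$ is done first. For $w=\infty$ the same formula holds with
the sum over $d$ kept inside the integral. The term $S_{k,d}$ is homogeneous in
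$(t,w)$ of degree $d_k+d$, where
\begin{equation}
d_k=(k-1)(1+k\beta/2),
\end{equation}
and Eq.~(\ref{sigma}) shows that it is $O(\ell^{d_k+d})$.

To see that this ordering controls the extremal limit, let $\ell\le1$. Equation
(\ref{sigma}) gives $\sum_{j\ge k}\sigma_j\le2e^{-s_k/4\ell}\,Y(1/4)$. By
Eq.~(\ref{gapdens}), the probability of $s_k\le\rho$ is $O(\rho^{d_k})$. The Schwarz
inequality then gives $\sum_{j\ge k}\langle\sigma_j\rangle=O(\ell^{d_k/2})$, which is
of any desired order when $k$ is large enough. In each of the finitely many
remaining terms, the region $s_k>1$ is exponentially small, both for $h_k$ and
for its Taylor polynomials. In the region $s_k\le1$, dropping the terms of
degree $d$ and higher changes $h_k$ by $O(s_k^d)$, and the integral by
$O(\ell^{d_k+d})$. We have thus proved that, for every integer $p$,
\begin{equation}\label{uniform}
\langle S\rangle=\sum_{d_k+d<p}S_{k,d}(t,w)+O(\ell^p),\qquad\ell=\min(t,w)\to0 .
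\end{equation}
The constant in the error depends only on $p$ and $\beta$, and the cases
$t=\infty$ and $w=\infty$ are included. Equations (\ref{main}) and (\ref{uniform}),
with the two recursions, are our main result.

Let us work out the first terms. With $k=1$ and $U=x$, Eq.~(\ref{rec1}) gives
\begin{equation}\label{c2}
c_2=\begin{cases}
\frac13(f''+xf),&\beta=1,\\[2pt]
-\frac1{12}(f'''+4xf'-2f),&\beta=2,\\[2pt]
-\frac1{540}(f^{(5)}+20xf'''-12f''+64x^2f'-32xf),&\beta=4,
\end{cases}
\end{equation}
where only the moments of the two sides are needed. For $\beta=2,4$ these are the
operators known to annihilate the mean level density at the edge [27]. Acting
on the density of the ground state, they produce $c_2$ instead of zero.

Write $h_2=a_0+a_1s+a_2s^2+\cdots$, so that $a_0=\int c_2\,dx$. One checks that
$Ap_1=np_1$ and $A(p_2-p_1^2/n)=2(n-1)(1+\theta/n)p_2$. Equation (\ref{rec2}) gives
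$P_{1,0}=0$ and $AP_{2,0}=-\theta p_2\int xc_2\,dx$. At the point $v(s)$ we have
$n=2\beta$ and $p_2-p_1^2/n=\theta s^2$. Hence $a_1=0$ and
\begin{equation}
a_2=-\frac{\beta^2}{10(2\beta-1)}\int xc_2\,dx .
\end{equation}

For $\beta=2$ we go two orders further. Here $n=4$, and $A$ is diagonal on the
Schur polynomials $Q_\kappa$, with the eigenvalues (\ref{diag}). Let
$I=\int x^2c_2\,dx=7\chi_2/6$. Then $P_{1,1}=a_0p_1/4$ and
$P_{2,1}=-I(Q_2/10-Q_{11}/6)$. Up to Schur polynomials with more than two rows,
which vanish at $v=(s,s,0,0)$, the recursion gives
\[
P_{3,0}=a_0\Big(\frac{Q_3}{24}-\frac{Q_{21}}{12}\Big),\qquad
P_{4,0}=I\Big(\frac{Q_4}{280}-\frac{Q_{31}}{120}+\frac{Q_{22}}{60}\Big).
\]
At that point these equal $0$ and $Is^4/105$. Taking moments in Eq.~(\ref{c2}),
we find the density of the first gap,
\begin{equation}\label{gap}
s^\beta h_2(s)=\begin{cases}
\frac13\chi_1s-\frac1{30}\chi_2s^3+O(s^4),&\beta=1,\\[2pt]
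\frac12s^2-\frac19\chi_1s^4+\frac1{90}\chi_2s^6+O(s^7),&\beta=2,\\[2pt]
\frac8{27}\chi_1s^4-\frac{64}{675}\chi_2s^6+O(s^7),&\beta=4 .
\end{cases}
\end{equation}
The tabulated values [28] are $\chi_1=1.2065,\ 1.7711,\ 2.0552$ and
$\chi_2=3.0635,\ 3.9499,\ 4.6348$ for $\beta=1,2,4$. For $\beta=4$ we have rescaled
the customary variable by $2^{-1/6}$, to agree with Eq.~(\ref{gauss}).

There are two independent checks. For $\beta=2$, the Painlev\'e analysis of [14]
gives the coefficient $1/2$ for $s^2$ and the numerical value $-0.196788$ for
$s^4$ (Ref.~[16] quotes twice this number). Our value is $-\chi_1/9=-0.196787$. For
$\beta=1$ and $N=2$, Eq.~(\ref{rec1}) gives $a_0=\langle U(x_1)\rangle/3=1/(4\gamma)$.
This is the initial slope of the elementary gap density
$se^{-s^2/8\gamma}/(4\gamma)$.

Three levels first contribute at order $d_3=3\beta+2\ge\beta+4$. Therefore
\begin{equation}\label{two}
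\langle S\rangle=a_0F_\beta(t,w)+a_2F_{\beta+2}(t,w)+O(\ell^{\beta+4}),
\end{equation}
where, changing the variable from $s$ to $b$ by $s=tb-t^2b^2/4w$,
\begin{equation}
F_p=t^{p+1}\int_0^{2w/t}\Big(b-\frac{tb^2}{4w}\Big)^p\Big(1-\frac{tb}{2w}\Big)
\Big[\ln(1+e^{-b})+\frac{b}{e^b+1}\Big]db .
\end{equation}
At the two ends of its range this function is
\[
F_p(\infty,w)=\frac{\ln2}{p+1}\,w^{p+1},\qquad
F_p(t,\infty)=(p+2)\,p!\,(1-2^{-p-1})\,\zeta(p+2)\,t^{p+1}.
\]
With the wall at infinity, Eqs.~(\ref{uniform}) and (\ref{gap}) give
\begin{align}
\beta=1:\quad\langle S\rangle&=\frac{3\zeta(3)}{4}\chi_1t^2
-\frac{15\zeta(5)}{16}\chi_2t^4+O(t^5),\label{goe}\\
\beta=2:\quad\langle S\rangle&=\frac{7\pi^4}{180}t^3-\frac{31\pi^6}{1890}\chi_1t^5
+\frac{127\pi^8}{18900}\chi_2t^7+O(t^8),\label{gue}\\
\beta=4:\quad\langle S\rangle&=\frac{124\pi^6}{2835}\chi_1t^5
-\frac{4064\pi^8}{70875}\chi_2t^7+O(t^8).\label{gse}
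\end{align}
The first term of Eq.~(\ref{gue}) is the result of [13]. The first terms of
Eqs.~(\ref{goe}) and (\ref{gse}) are the two coefficients left open there.

The two procedures can now be compared. In case (A) the boundary limit gives
$t=\infty$ and $w=\mu/E_*$, and for small $\mu/E_*$
\begin{equation}
\langle S\rangle_{\rm A}=\frac{a_0\ln2}{\beta+1}\Big(\frac{\mu}{E_*}\Big)^{\beta+1}
+O\big((\mu/E_*)^{\beta+3}\big),
\end{equation}
which vanishes as $\eta\to0$. In case (B) we have $t\to0$ at fixed $w$, so
$\langle S\rangle_{\rm B}=0$ for every $X>q$. Every other path is covered by
Eq.~(\ref{two}). Indeed, $T_c=O(\sqrt\eta)$ and $\mu=O(\eta)$, so
Eq.~(\ref{sandwich}) shows that at fixed $S_0$
\begin{equation}
\sup_{X\ge X_+}\langle S\rangle=O\big(\eta^{(\beta+1)/2}\big),\qquad\eta\to0 .
\end{equation}
The extremal limit is uniform in the position of the wall, and so it commutes
with the boundary limit.

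The Bekenstein--Hawking value comes from the opposite regime, $\ell\to\infty$.
Every level with $s_j\le\ell$ has $b_j\le2$, and by (c) the number of these levels
is asymptotically $2\ell^{3/2}/3\pi$. On the other hand, Eq.~(\ref{sigma}) and (c)
give $\sum_j(1+b_j)e^{-b_j}\le2Y(1/2\ell)=O(\ell^{3/2})$. Using Eqs.~(\ref{entropy})
and (\ref{estar}), we find almost surely
\begin{equation}
S=\tfrac32\ln\ell+O(1)=S_0+\tfrac32\ln\big[C\min(T,W)\big]+O(1).
\end{equation}
For a distant wall this is the logarithmic correction of [7,8]. The edge
spectrum leaves out the classical term $2\pi\sqrt{2C\mu}$, whose ratio to $S_0$
vanishes with $\eta$. By the lower bound in Eq.~(\ref{sandwich}), the classical
limit $D_0\to\infty$ at fixed $\eta$ gives $S/S_0\to1$ for every position of the
wall. The limits which fail to commute are thus the extremal limit and the
classical limit.

That a discrete spectrum brings the entropy to zero was expected from
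[12,13,15]. What is new here, to our knowledge, is the law by which it does so,
to all orders, in all three classes and with the wall included, together with
the gap densities (\ref{hk}) on which it rests. Linear relations with
derivatives of the Tracy--Widom law have appeared before in other expansions
[29], and Eq.~(\ref{rec1}) is a relation of that kind. Our derivation is exact
given (i) and (ii), but we have not derived these assumptions from the dilaton
action. We have also left out the external scalar field of [6], the corrections
to the edge spectrum at finite $S_0$, and supersymmetric holes with degenerate
ground states. Within these limits, Eq.~(\ref{main}) is an expression of the
kind asked for in [6], and it assigns one entropy to the EBH however that state
is approached.

\end{document}
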